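\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{\text{\normalfont dd}^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}

\title[]{Locally pluripolar sets are pluripolar: a proof without Monge-Amp\`ere operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vu's theorem that a locally pluripolar subset of a compact complex manifold is pluripolar. It consists of a dimension count for polynomials and a repeated gluing by maxima.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2010}: 32U05, 32U20.

\section{Introduction}

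The exceptional sets of pluripotential theory can be defined by means of either local or global functions. Answering a question of Lelong, Josefson \cite{Jo} showed that the two definitions agree on $\C^k$. Bedford-Taylor \cite{BT} and Alexander-Taylor \cite{AT} later derived this from the theory of the complex Monge-Amp\`ere operator. On compact manifolds the global functions to consider are the quasi-plurisubharmonic ones. The projective case is due to Dinh-Sibony \cite{DS}, the K\"ahler case to Guedj-Zeriahi \cite{GZ}, and the general case to Vu \cite{Vu}. The purpose of this note is to give a simpler proof of the last result.

\begin{theorem}[Vu] \label{th_main}
Let $E$ be a locally pluripolar subset of a compact complex manifold $X$. Then $E\subset\{\varphi=-\infty\}$ for some quasi-plurisubharmonic function $\varphi$ on $X$.
\end{theorem}

The proof in \cite{Vu} and its shorter version by Guedj-Lu \cite[Sec. 2.2]{GL} both show that a counterexample would produce a bounded $\omega$-p.s.h. function with zero Monge-Amp\`ere measure, and that no such function exists. They need the Bedford-Taylor theory, the solvability of Monge-Amp\`ere equations for a non-closed form $\omega$, and the modified comparison principle of Ko{\l}odziej-Nguyen \cite{KN15}. The extension to $m$-subharmonic functions in \cite{KN25} relies on the corresponding theory of Hessian measures.

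None of these tools appears below, and Josefson's theorem is not assumed. Apart from basic properties of plurisubharmonic (p.s.h.) functions, we quote one textbook fact: on a polydisc, the functions $m^{-1}\log|f|$ with $f$ holomorphic are dense among p.s.h. functions.

The argument has a local part and a global part. The local part (Lemma \ref{le_poly} and Proposition \ref{pro_local}) says that a set which is small in one chart is small in all charts. It follows Josefson's original idea of finding polynomials that are small where a given holomorphic function is small, and is a weak form of the subextension theorems of El Mir \cite{EM} and Alexander-Taylor \cite{AT}. We prove it by computing the determinant of a triangular matrix. The global part (Proposition \ref{pro_global}) is, to our knowledge, new. Patching local functions by maxima, in the manner of Richberg \cite{Ri}, gives a global function that vanishes on a given small set and exceeds a fixed positive constant outside a larger set. By the local part the larger set is still small. So the construction can be repeated, and the gains add up.

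\section{Proof of Theorem \ref{th_main}}

We may assume that $X$ is connected, of dimension $k\ge1$. By convention, p.s.h. functions are not identically $-\infty$ on any component of their domain. The set $E$ is \emph{locally pluripolar} if each of its points has a neighborhood $U$ carrying a p.s.h. function equal to $-\infty$ on $E\cap U$. A function is \emph{quasi-p.s.h.} if it differs locally from a p.s.h. function by a smooth one. Given a Hermitian form $\omega$, such a function $\varphi$ is \emph{$\omega$-p.s.h.} if $\omega+\ddc\varphi\ge0$. Equivalently, $\varphi+\rho$ is p.s.h. for every local smooth function $\rho$ with $\ddc\rho\ge\omega$. This is a local property, preserved by finite maxima and by decreasing limits that are bounded in $L^1$.

We use the following classical facts; see \cite[Sec. 3.2]{Ho} for (a) and (b).
\begin{itemize}
\item[(a)] (Compactness.) On a domain in $\C^k$, a sequence of p.s.h. functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to a p.s.h. function.
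\item[(b)] (Hartogs' lemma.) If $u_\nu,u$ are p.s.h. and $u_\nu\to u$ in $L^1_{loc}$, then $\limsup_\nu\sup_K u_\nu\le\sup_K u$ for every compact set $K$.
\item[(c)] (\cite[Th. 4.2.13]{Ho}.) Every p.s.h. function on a polydisc is a limit in $L^1_{loc}$ of functions $m^{-1}\log|f|$, where $m$ is a positive integer and $f\not\equiv0$ is holomorphic.
\end{itemize}
As usual, (a) and (b), applied in charts, show that the $\omega$-p.s.h. functions with $\sup_X\varphi=0$ form a compact subset of $L^1(X)$.

Let $\D^k$ be the unit polydisc. For $g$ holomorphic on $\D^k$, let $\|g\|$ be the $\ell^2$-norm of its Taylor coefficients at $0$. This is the Hardy norm, so $\|fg\|\le\|g\|$ whenever $f$ is holomorphic and $|f|\le1$. Let $\cP_d$ be the space of polynomials of degree $<d$ in each variable. Its dimension is $d^k$.

\begin{lemma} \label{le_poly}
Let $q,d$ be positive integers and $m:=qd$. Let $f$ be holomorphic on $\D^k$ with $|f|\le1$ and $|f(0)|\ge e^{-m/(2q^k)}$. Then there is $P\in\cP_d$ with $\|P\|=1$ such that
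$$|P|\le (k+1)2^k e^{-m/2}\quad\text{on}\quad \tfrac13\D^k\cap\{|f|\le e^{-m}\}.$$
\end{lemma}

\begin{proof}
For $g\in\cP_m$, let $Tg$ be the orthogonal projection of $fg$ to $\cP_m$. The operator $T$ has norm at most $1$. In the basis of monomials ordered by total degree, it is triangular with all diagonal entries equal to $f(0)$. Its singular values therefore satisfy $0<s_1\le\dots\le s_{m^k}\le1$ and have product $|f(0)|^{m^k}$. For $p:=d^k$ we get
$$s_p\ge(s_1\cdots s_p)^{1/p}\ge|f(0)|^{m^k/d^k}\ge e^{-m/2}.$$
Hence $\|Tg\|\ge e^{-m/2}\|g\|$ on a subspace $H\subset\cP_m$ of codimension $p-1$. Since $T$ is invertible and $\dim\cP_d=p$, the space $T(H)$ contains a unit vector $P\in\cP_d$. Write $P=Tg$, so that $\|g\|\le e^{m/2}$.

The remainder $R:=fg-P$ satisfies $\|R\|\le\|fg\|\le e^{m/2}$, and each of its monomials is divisible by the $m$-th power of some variable. For $\zeta\in\frac13\D^k$ we have $\sum_\alpha|\zeta^\alpha|\le2^k$, whence
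$$|g(\zeta)|\le2^ke^{m/2},\qquad |R(\zeta)|\le k\,2^k\,3^{-m}e^{m/2}.$$
The lemma follows from $P=fg-R$.
\end{proof}

We now fix charts $\tau_j:\Omega_j\to\C^k$, $1\le j\le N$, whose images contain the closed ball of radius $3$, such that the compact sets $L_j:=\{|\tau_j|\le1\}$ cover $X$. Put $B_j:=\{|\tau_j|<3\}$, and fix a Hermitian form $\omega$ on $X$ with $\omega\ge\ddc|\tau_j|^2$ on $B_j$ for every $j$. Integrals on $X$ are taken with respect to $\omega^k$. We measure the size of a compact set $K\subset X$ by
$$\gamma(K):=\inf\sum_{j=1}^N\|u_j\|_{L^1(B_j)},$$
where each $u_j$ runs over the continuous p.s.h. functions $u_j:B_j\to(-\infty,0]$ with $u_j\le-1$ on $K\cap B_j$. Clearly $0<\gamma(X)<\infty$. Adding such functions shows that $\gamma(K_1\cup K_2)\le\gamma(K_1)+\gamma(K_2)$.

\begin{proposition} \label{pro_local}
Let $U\subset X$ be open, $L\subset U$ compact and $\epsilon>0$. There is $\delta>0$ such that, if $u\le0$ is p.s.h. on $U$ and $\|u\|_{L^1(U)}<\delta$, then $\gamma(K)<\epsilon$ for every compact set $K\subset L\cap\{u\le-1\}$.
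\end{proposition}

\begin{proof}
Fix $j$ and an integer $q\ge1$. It suffices to find, for $\delta$ small enough, a function $u_j$ as in the definition of $\gamma(K)$ with $\|u_j\|_{L^1(B_j)}\le C/q$. Here and below, $C,C_1,C_2$ are independent of $q,\delta,u,K$.

Identify $\Omega_j$ with its image in $\C^k$, and write $D(x,r):=x+r\D^k$. Cover $L\cap\overline B_j$ by finitely many polydiscs $D(x,r)$ with $D(x,8r)\Subset U\cap\Omega_j$. We can treat these one at a time and add the resulting functions. So we may assume that $K\subset\overline D(x,r)$.

Approximate $u$ on $D(x,8r)$ as in (c), and subtract $\delta$ from the approximants. By (b), we obtain a function $v=m^{-1}\log|f|$, with $f$ holomorphic, such that
$$v\le0\ \text{ on }D(x,7r),\qquad v\le-1\ \text{ on }K,\qquad \|v+\delta\|_{L^1(D(x,r))}<\delta.$$
By the last inequality, $v(a)\ge-C_1\delta$ at some point $a\in D(x,r)$. We take $\delta:=1/(2C_1q^k)$. Replacing $(f,m)$ by $(f^l,lm)$ does not change $v$, so we may assume that $m=qd$ with $d$ an integer as large as we wish.

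In the coordinate $\zeta:=(z-a)/(6r)$, we have $\D^k\subset D(x,7r)$ and $K\subset\frac13\D^k$. Thus Lemma \ref{le_poly} applies to $f$. Let $P(\zeta)$ be the polynomial it provides and put $w:=d^{-1}\log|P|$. If $d$ is large, then $w\le-q/3$ on $K$. Moreover, since $P\in\cP_d$ and $\|P\|=1$,
$$w(\zeta)\le k\log(1+|\zeta|)\ \text{ on }\C^k,\qquad \sup_{\D^k}w\ge0.$$
By (a), the p.s.h. functions with these two properties form a bounded subset of $L^1_{loc}(\C^k)$. As $\zeta$ maps $B_j$ into a ball independent of $a$, we get $w\le C_2$ on $B_j$ and $\|w\|_{L^1(B_j)}\le C_2$ for some $C_2>0$. The function
$$u_j:=\max\{3(w-C_2)/q,\,-1\}$$
is then continuous, p.s.h. and nonpositive on $B_j$. It equals $-1$ on $K\cap B_j$, and its $L^1$-norm is at most $C/q$.
\end{proof}

The next statement is the main step.

\begin{proposition} \label{pro_global}
For every integer $n\ge0$ there is $\epsilon_n>0$ with the following property. If $K\subset X$ is compact and $\gamma(K)<\epsilon_n$, then some $\omega$-p.s.h. function $\varphi$ on $X$ satisfies $\varphi\le0$ on $K$ and $\varphi\ge n$ at some point of $X\setminus K$.
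\end{proposition}

\begin{proof}
For $n=0$, take $\epsilon_0:=\gamma(X)$ and $\varphi:=0$. Suppose that $\epsilon_n$ has been found. Choose $\delta$ for which Proposition \ref{pro_local} holds with $\epsilon=\epsilon_n/N$ for all the pairs $(U,L)=(B_j,L_j)$. We claim that $\epsilon_{n+1}:=\delta/4$ works.

Let $\gamma(K)<\delta/4$, and pick functions $u_j$ as in the definition of $\gamma(K)$ with $\|4u_j\|_{L^1(B_j)}<\delta$. The function
$$\psi_j:=\max\{4-|\tau_j|^2+4u_j,\,0\}$$
is $\omega$-p.s.h. on $B_j$ and vanishes where $|\tau_j|\ge2$. Extended by zero, it is a continuous $\omega$-p.s.h. function on $X$ that vanishes on $K$. Put
$$\psi:=\max_j\psi_j,\qquad K':=\{\psi\le2\}.$$
Then $K'$ is compact and contains $K$. On $L_j$ we have $\psi\ge3+4u_j$, so $K'\cap L_j\subset\{4u_j\le-1\}$. The choice of $\delta$ gives
$$\gamma(K')\le\sum_{j=1}^N\gamma(K'\cap L_j)<\epsilon_n.$$
By the induction hypothesis, there are an $\omega$-p.s.h. function $\varphi'$ and a point $x\notin K'$ with $\varphi'\le0$ on $K'$ and $\varphi'(x)\ge n$. Define
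$$\varphi:=\begin{cases}\psi&\text{on }K',\\ \max\{\psi,\,\varphi'+1\}&\text{on }X\setminus K'.\end{cases}$$
On $\partial K'$ we have $\varphi'+1\le1<2=\psi$. Since $\varphi'-\psi$ is upper semi-continuous, $\varphi=\psi$ in a neighborhood of $\partial K'$. Hence $\varphi$ is $\omega$-p.s.h. on $X$. It vanishes on $K$, and $\varphi(x)\ge n+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_main}]
We conclude by the usual summation argument, as in \cite{GZ,Vu}. As $X$ is second countable, $E$ is covered by sets $E_l:=W_l\cap\{v_l=-\infty\}$, $l\ge1$, where $W_l\Subset U_l$ are open subsets of $X$ and $v_l\le0$ is p.s.h. and integrable on $U_l$.

Fix $l$ and $n$, and apply Proposition \ref{pro_local} with $(U,L,\epsilon)=(U_l,\overline W_l,\epsilon_n)$ to $u=v_l/t$, where $t$ is large. It shows that $\gamma(K)<\epsilon_n$ for every compact subset $K$ of the open set
$$G:=W_l\cap\{v_l<-t\}\supset E_l.$$
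Take the function given by Proposition \ref{pro_global} and subtract its supremum. This yields an $\omega$-p.s.h. function with supremum $0$ that is at most $-n$ on $K$. Let $K$ run through an exhaustion of $G$, and let $\varphi_{l,n}$ be an $\omega$-p.s.h. cluster point of these functions in $L^1(X)$. Then $\sup_X\varphi_{l,n}=0$. Also $\varphi_{l,n}\le-n$ almost everywhere on $G$, hence everywhere on $G$ by the submean inequality. Finally, put
$$\varphi:=\sum_{l,n\ge1}2^{-l-n}\varphi_{l,2^n}.$$
The functions $\varphi_{l,n}$ are nonpositive and uniformly bounded in $L^1(X)$, and the weights add up to $1$. So $\varphi$ is $\omega$-p.s.h. On $E_l$ we have $\varphi\le-\sum_{n\ge1}2^{-l}=-\infty$. Therefore $E\subset\{\varphi=-\infty\}$.
\end{proof}

\end{document}
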